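\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remarks}[subsection]{Remarks}
\newtheorem{Example}[subsection]{Example}

\newcommand{\BT}{\mathcal{BT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\boldsymbol{\omega}}
\DeclareMathOperator{\GL}{GL}
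\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}

\title[The complexes attached to Drinfeld modular forms]{The topology of the complexes attached to Drinfeld modular forms of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\BT(f)$ be the image in the Bruhat-Tits building of the zero set of a modular form $f$ for $\GL(r,\F_q[T])$. For coefficient forms and para-Eisenstein series of rank $r\geq 3$, Gekeler proved that $\BT(f)$ is connected, strongly equidimensional and boundaryless. We show that it is homotopy Cohen-Macaulay, and is homotopy equivalent to a bouquet of infinitely many spheres of dimension $r-2$. For an arbitrary modular form with zeros the corresponding statement holds in rational homology, and it can fail integrally. The results extend to families of forms. For consecutive coefficient forms we also prove that the common zero set is smooth, and we compute the Betti numbers of the complex modulo the modular group.
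\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{} This article takes up the Main Theorem 1.8 of Gekeler's paper \cite{VI}, which builds on \cite{II} and \cite{V}. A modular form $f$ for $\Gamma=\GL(r,\F_q[T])$ has a zero set $\Omega(f)$ in the Drinfeld space $\Omega$, and the building map sends it to a subset $\BT(f)$ of the Bruhat-Tits building. Let $f$ be a coefficient form ${}_a\ell_k$ or a para-Eisenstein series $\alpha_k$. Gekeler's theorem says that $\BT(f)$ is then a full subcomplex of dimension $r-2$, which is strongly equidimensional, boundaryless, and connected if $r\geq3$. We strengthen it in three respects.
\begin{itemize}
\item Connectedness is replaced by $(r-3)$-connectedness, which is optimal, and equidimensionality by the Cohen-Macaulay property.
\item A single form is replaced by a family of forms.
\item All modular forms with zeros are admitted, at the price of using rational homology. An example shows that this price cannot be avoided.
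\end{itemize}

\subsection{} Some questions from the same series are settled along the way. The Betti numbers of $\Gamma\backslash\BT({}_a\ell_k)$ and a study of simultaneous zero sets are asked for in \cite[9.5]{VI}. The set $\Omega(f)$ was known to be smooth for $f=\alpha_k$ \cite{V} and for $f={}_a\ell_k$ with $k<r$ \cite{II}, and the introduction of \cite{V} asks whether this is true for all the ${}_a\ell_k$. The answer is yes.

\subsection{} We keep the notation of \cite{VI}. So $\F=\F_q$, $A=\F[T]$, $K=\F(T)$, $K_\infty=\F((\pi))$ with $\pi=T^{-1}$, and $C_\infty$ is the completed algebraic closure of $K_\infty$. We have $|T|=q$ and write $\log z=\log_q|z|$. The rank is $r\geq2$.

Let $\Omega^*$ be the set of $\bo\in C_\infty^r$ with $K_\infty$-linearly independent entries, so that $\Omega=\Omega^*/C_\infty^*$. The lattice $\sum A\omega_i$ has an exponential function $e_{\bo}$ and a Drinfeld module $\phi=\phi^{\bo}$, where
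\[
e_{\bo}(X)=\sum_{k\geq0}\alpha_k(\bo)X^{q^k},\qquad \phi_a(X)=\sum_{0\leq k\leq r\deg a}{}_a\ell_k(\bo)X^{q^k},\qquad g_k={}_T\ell_k .
\]
By a modular form we mean a non-zero modular form for $\Gamma$, viewed as a homogeneous function on $\Omega^*$. Since $f$ and $f^{q-1}$ have the same zeros, we may assume that it has type $0$. It is then an isobaric polynomial in $g_1,\dots,g_r$ \cite[1.7, 1.8]{II}.

The points of the building $\BT$ of $\PGL(r,K_\infty)$ are the similarity classes of norms on $K_\infty^r$. The building map $\lambda$ sends $\bo$ to the class of $\nu_{\bo}(\ba)=|\sum a_i\omega_i|$. The standard apartment $\cA=\R^r/\R(1,\dots,1)$ consists of the classes of the norms $\nu_{\bx}(\ba)=\max_i|a_i|q^{x_i}$. The Weyl group $W=S_r$ acts on it. The chamber $\cW=\{x_1\geq\dots\geq x_r\}$ meets each $\Gamma$-orbit of $\BT$ exactly once \cite[2.1]{II}.

We always work with real points, and let $\BT(f)$ be the closure of $\lambda(\Omega(f))$. For a family $\ff=(f_1,\dots,f_c)$ put
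\[
\Omega(\ff)=\bigcap_j\Omega(f_j),\qquad \BT(\ff)=\bigcap_j\BT(f_j),
\]
and $\cA(\ff)=\cA\cap\BT(\ff)$, $\cW(\ff)=\cW\cap\BT(\ff)$. Then $\cW(\ff)$ is homeomorphic to $\Gamma\backslash\BT(\ff)$.

\subsection{} A space $Y$ is \textbf{rationally $j$-connected} if $\tilde H_i(Y,\Q)=0$ for $i\leq j$. In both the usual and the rational sense, $(-1)$-connected means non-empty, and there is no condition for $j<-1$. A simplicial complex of dimension $m$ is \textbf{Cohen-Macaulay} if it is $(m-1)$-connected and the link of each simplex $\sigma$ is $(m-\dim\sigma-2)$-connected. It is then homotopy equivalent to a bouquet of $m$-spheres. The term \textbf{rationally Cohen-Macaulay} is defined analogously. Either condition implies that the complex is \textbf{strongly equidimensional}, i.e., that all maximal simplices have dimension $m$. Such a complex is \textbf{boundaryless} if each non-empty $(m-1)$-simplex lies in at least two $m$-simplices.

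\subsection{} We call a modular form \textbf{distinguished} if it is a non-empty product of coefficient forms ${}_a\ell_k$ ($1\leq k<r\deg a$), para-Eisenstein series $\alpha_k$ ($k\geq1$) and Eisenstein series $E_k$ ($0<k\equiv0 \bmod q-1$). A family of $c$ forms is \textbf{proper} if $\dim\BT(\ff)\leq r-1-c$. It is \textbf{consecutive} if it is
\[
({}_a\ell_k,\dots,{}_a\ell_{k+c-1})\qquad\text{or}\qquad(\alpha_k,\dots,\alpha_{k+c-1})
\]
with $k\geq1$. In the first case we put $d=\deg a$ and require $k+c\leq rd$. In the second, $d$ stands for any integer $\geq k+c$. The main theorem is as follows.

\begin{Theorem}\label{main}
Let $\ff=(f_1,\dots,f_c)$ be a family of modular forms, each of which has a zero on $\Omega$. Suppose that $1\leq c\leq r-1$, and put $m=r-1-c$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $\BT(\ff)$ is a subcomplex of a subdivision of $\BT$, and is rationally $(m-1)$-connected. The complexes $\cA(\ff)$ and $\cW(\ff)$ are $(m-1)$-connected.
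\item If the $f_j$ are distinguished, then $\BT(\ff)$ is an $(m-1)$-connected subcomplex of $\BT$.
\item Suppose that $\ff$ is proper, which is always so for $c=1$. Then $\BT(\ff)$ is rationally Cohen-Macaulay of dimension $m$, and Cohen-Macaulay if the $f_j$ are distinguished. The complexes $\cA(\ff)$ and $\cW(\ff)$ are Cohen-Macaulay of dimension $m$, and $\BT(\ff)$ and $\cA(\ff)$ are boundaryless. The space $\tilde H_m(\BT(\ff),\Q)$ has infinite dimension.
\item Let $\ff$ be consecutive. Then $\ff$ is proper, so $\BT(\ff)$ is homotopy equivalent to a bouquet of countably infinitely many $m$-spheres. The differentials $df_1,\dots,df_c$ are linearly independent at each point of $\Omega(\ff)$, so $\Omega(\ff)$ is smooth of dimension $m$. Its image under $\lambda$ is the set of $\Q$-points of $\BT(\ff)$.
\item For consecutive $\ff$, the quotient $\Gamma\backslash\BT(\ff)\cong\cW(\ff)$ is homotopy equivalent to a bouquet of
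\[
\sum_{j=m+2}^{r}(-1)^{j-m}\sum_{s=k}^{k+j-m-2}N(j,s)
\]
spheres of dimension $m$, where, with Gaussian binomial coefficients,
\[
\sum_sN(j,s)z^s=z^{j(j+1)/2}\binom{d-1}{j}_{\!z}\binom{d-1+r-j}{r-j}_{\!z}.
\]
For $c=1$ this is the number of partitions of $k$ into $r$ distinct positive parts less than $d$.
\item For $q=2$ and $r=8$ there is a modular form $f$ with $H_{r-3}(\BT(f),\Z/2)\neq0$. So ``rationally'' cannot be omitted in $\mathrm{(i)}$.
\end{enumerate}
\end{Theorem}

\begin{Remarks}
\begin{enumerate}[wide,label=(\roman*)]
\item For $c=1$ and $f_1={}_a\ell_k$ or $\alpha_k$, the theorem contains items (ii)--(iv) and (vii)--(ix) of \cite[Theorem 1.8]{VI}. We do not use those items. From \cite{VI} we take the vanishing criterion and the fact that it defines a subcomplex.
\item By (i), the sets $\BT(f_j)$ of any $r-1$ modular forms with zeros have a point in common, and those of any $r-2$ have a connected intersection. In (ii), coefficient forms for elements $a$ of different degrees may be mixed.
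\item By (iii), the bound $m-1$ is sharp for every proper family.
\end{enumerate}
\end{Remarks}

\subsection{} The paper is organized as follows. Section \ref{S2} writes $\BT(f)$ as the inverse image of a subset of a real affine space whose complement has convex components. For distinguished forms that space is the apartment. For general forms we need other coordinates, which come from the $T$-torsion; compare Pink \cite[Section 8]{Pi} and, for piecewise linear changes of coordinates of this kind, Fukaya, Kato and Sharifi \cite{FKS}.

Section \ref{S3} reduces the connectivity of such inverse images to that of certain halves of links. This is the strategy of the tropical Lefschetz theorems of Adiprasito and Bj\"orner \cite{AB}, and we carry it out by Morse theory in the manner of \cite{BB}. Inverse images under retractions of a building are studied with similar tools in \cite{Sche}. Section \ref{S4} treats the half links. For distinguished forms we filter them by apartments, as Schulz \cite{Schu} does for coconvex subcomplexes, following von Heydebreck. For general forms we combine Garland's method \cite{Ga} with the Hodge index theorem.

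Items (i)--(iii) are deduced in Section \ref{S5}, and (iv) and (v) in Section \ref{S6}. Section \ref{S7} contains the example for (vi) and some closing remarks.

\section{Vanishing sets and convexity}\label{S2}

\subsection{}\label{rho} Let $\Gamma_1\subset\Gamma$ be the group of matrices that are upper unitriangular modulo $T$. The stabilizer of $\bx\in\cA$ in $\Gamma$ is the finite group
\begin{equation}\label{stab}
\Gamma_{\bx}=\{\gamma\in\Gamma\mid\deg\gamma_{ij}\leq x_i-x_j\text{ for all }i,j\}.
\end{equation}
For $\bx\in\cW$, its image in $\GL(r,\F)$ is the standard parabolic subgroup with Weyl group $W_{\bx}$. By the Bruhat decomposition, $W/W_{\bx}\to\Gamma_1\backslash\Gamma/\Gamma_{\bx}$ is therefore bijective. Hence $\cA$ meets each $\Gamma_1$-orbit exactly once, and we get a $\Gamma_1$-invariant simplicial retraction
\[
\rho\colon\BT\longrightarrow\cA,\qquad\text{with}\quad\BT(f)=\rho^{-1}(\cA(f)).
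\]

\begin{Definition}
A \textbf{chart} is a homeomorphism $\iota\colon\cA\to\bE$ onto a real affine space which is affine on each simplex. We then write $y=\iota\circ\rho$. A closed subset of $\bE$ is \textbf{coconvex} if its complement is a finite disjoint union of open convex polyhedra, called its \textbf{regions}. It is \textbf{pointed} if no region contains a line.
\end{Definition}

A non-empty finite union of pointed coconvex sets is again pointed and coconvex.

\subsection{}\label{crit} For $\bx\in\R^r$ and $d\geq1$, let $v_1(\bx)\leq\dots\leq v_{rd}(\bx)$ be the numbers $x_i+s$ ($1\leq i\leq r$, $0\leq s<d$) in increasing order. For $1\leq k<rd$ put
\[
\cA(d,k)=\{\bx\in\cA\mid v_k(\bx)=v_{k+1}(\bx)\}.
\]
By \cite[Theorem 2.6, Proposition 3.8]{VI} and $W$-invariance, this is a subcomplex of $\cA$, and it equals $\cA({}_a\ell_k)$ if $\deg a=d$. Further, $\cA(\alpha_k)=\cA(d,k)$ for $d\geq k$ \cite[Remark 2.10]{VI}, and $\cA(E_k)=\cA(1,1)$ \cite[Theorem 4.5]{II}.

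\begin{Proposition}\label{dist}
If $f$ is distinguished, then $\cA(f)$ is pointed and coconvex in the identity chart $\bE=\cA$.
\end{Proposition}

\begin{proof}
It suffices to treat $\cA(d,k)$. If $v_k(\bx)<v_{k+1}(\bx)$, the $k$ smallest numbers are the $x_i+s$ with $s<h_i$, for a unique $\mathbf h\in\{0,\dots,d\}^r$ with sum $k$. So the complement of $\cA(d,k)$ is the disjoint union of the open polyhedra
\[
\{\bx\mid x_i+h_i-1<x_j+h_j\text{ whenever }h_i>0\text{ and }h_j<d\}.
\]
The sets $\{i\mid h_i>0\}$ and $\{j\mid h_j<d\}$ are non-empty and cover $\{1,\dots,r\}$. Thus the differences $x_i-x_j$ that occur span the dual of $\cA$, and the polyhedron contains no line.
\end{proof}

\subsection{}\label{torus} We now construct a chart that serves for all modular forms. For $\bo\in\Omega^*$, the points $\mu_i=e_{\bo}(\omega_i/T)$ form an $\F$-basis of $\ker\phi_T$. Put
\[
t_i=\prod_{\mu\in\F\mu_{i+1}+\dots+\F\mu_r}(\mu_i+\mu),\qquad u_i=t_i^{q-1}.
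\]
The function $t_i$ is $\Gamma_1$-invariant, homogeneous of degree $q^{r-i}$, and has no zeros. The monic polynomial with set of roots $\F\mu_i+\dots+\F\mu_r$ is
\[
P^{(i)}=(X^q-u_iX)\circ\dots\circ(X^q-u_rX),
\]
and $t_i=P^{(i+1)}(\mu_i)$, where $P^{(r+1)}=X$. Writing $P^{(1)}=\sum P_kX^{q^k}$, we get
\begin{equation}\label{gk}
g_k=T\,\frac{P_k}{P_0},\qquad P_k=(-1)^{r-k}\sum_{\substack{I\subset\{1,\dots,r\}\\ \#I=r-k}}\ \prod_{i\in I}u_i^{\,q^{\#\{j<i\,\mid\, j\notin I\}}}.
\end{equation}
As $P_0$ is a monomial, each modular form is a Laurent polynomial in $\mathbf t=(t_1,\dots,t_r)$.

The map $\mathbf t\colon\Omega^*\to(C_\infty^*)^r$ is surjective. Indeed, given $\mathbf t$, define the $P^{(i)}$ as above and choose $\mu_i$ with $P^{(i+1)}(\mu_i)=t_i$. These form a basis of the $T$-torsion of the Drinfeld module with $\phi_T=TP^{(1)}/P_0$. That basis comes from a basis $\bo$ of the period lattice, since $\Gamma\to\GL(r,\F)$ is onto.

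\subsection{}\label{eta} For a norm $\nu$ on $K_\infty^r$ and $0\neq\bb\in\F^r$ put
\begin{equation}\label{zb}
z_{\bb}(\nu)=\log\nu(\bb/T)+\sum_{0\neq\ba\in A^r}\bigl(\log\nu(\ba-\bb/T)-\log\nu(\ba)\bigr).
\end{equation}
On a compact set of norms only finitely many terms are non-zero. Let $\eta_i(\nu)$ be the sum of the $z_{\bb}(\nu)$ over all $\bb=(0,\dots,0,1,*,\dots,*)$ with the $1$ in position $i$, and let $\eta=(\eta_1,\dots,\eta_r)$. The product formula for $e_{\bo}$ gives
\[
\eta(\nu_{\bo})=\log\mathbf t(\bo).
\]
By continuity, $\eta$ is $\Gamma_1$-invariant. Rescaling $\nu$ changes $\eta(\nu)$ by a multiple of $(q^{r-1},\dots,q,1)$.

\begin{Lemma}\label{chart}
The map $\bx\mapsto\eta(\nu_{\bx})$ is a bijection of $\R^r$. It induces a chart
\[
\iota\colon\cA\longrightarrow\bE=\R^r/\R(q^{r-1},\dots,q,1),
\]
which we call the \textbf{torsion chart}.
\end{Lemma}

\begin{proof}
Put
\begin{equation}\label{phi}
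\varphi_{\bx}(s)=s+\sum_{0\neq\ba\in A^r}\max\bigl(0,\,s-\log\nu_{\bx}(\ba)\bigr),\qquad z_i=\varphi_{\bx}(x_i-1).
\end{equation}
The function $\varphi_{\bx}$ is an increasing bijection of $\R$, and its value at $s$ involves only the $x_j<s$. Hence the $z_i$ are ordered like the $x_i$. For any given $\mathbf z\in\R^r$, the equations \eqref{phi} can be solved uniquely for the $x_i$, in the order of increasing $z_i$. So $\bx\mapsto\mathbf z$ is bijective.

Since $\nu_{\bx}(\ba-\bb/T)=\max(\nu_{\bx}(\ba),\nu_{\bx}(\bb/T))$, we have $z_{\bb}(\nu_{\bx})=\max\{z_i\mid b_i\neq0\}$. Thus $\eta_i$ depends only on $z_i,\dots,z_r$, and is an increasing bijection of $\R$ as a function of $z_i$. So $\mathbf z\mapsto\eta$ is bijective as well. Note that it is linear on each Weyl chamber.

By \eqref{zb}, $\iota$ is affine on simplices, with rational coefficients. It is a homeomorphism by invariance of domain.
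\end{proof}

\subsection{} Let $f=\sum c_{\mathbf n}\mathbf t^{\mathbf n}$ be a modular form. Its tropical hypersurface $\Trop(f)\subset\R^r$ is the set of $\eta$ where the maximum of the numbers $\log c_{\mathbf n}+\langle\mathbf n,\eta\rangle$ is attained at least twice. By Kapranov's theorem \cite[Theorem 3.1.3]{MS}, its rational points are the $\log\mathbf t$, where $\mathbf t$ runs through the zeros of $f$ in $(C_\infty^*)^r$. Since $f$ is homogeneous, we may also regard $\Trop(f)$ as a subset of $\bE$. It is coconvex, of dimension at most $r-2$.

Let $\mathcal C\subset\R^r$ be one of the $r!$ open cones that correspond under Lemma \ref{chart} to the open Weyl chambers. On $\mathcal C$ the $z_i$ are distinct, say $z_{(1)}<\dots<z_{(r)}$. If $\log\mathbf t\in\mathcal C$, then every $q^k$ is the abscissa of a vertex of the Newton polygon of $\phi_T$, and
\begin{equation}\label{logg}
\log g_k=1-\sum_{j\leq k}(q^j-q^{j-1})z_{(j)}\qquad(1\leq k\leq r).
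\end{equation}
So $\Trop(g_k)$ misses $\mathcal C$, and one monomial of $g_k$ dominates on all of $\mathcal C$. By \eqref{logg}, the exponent vectors of these $r$ monomials are linearly independent.

\begin{Proposition}\label{general}
Let $f$ be a modular form with a zero. In the torsion chart, $\BT(f)=y^{-1}(\Trop(f))$, and $\lambda(\Omega(f))$ is the set of its $\Q$-points. The coconvex set $\Trop(f)\subset\bE$ is pointed.
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item Clearly $y$ maps $\lambda(\Omega(f))$ into $\Trop(f)$. Conversely, let $\bx\in\BT(\Q)$ with $y(\bx)\in\Trop(f)$. By Kapranov's theorem and \ref{torus}, there is a zero $\bo$ of $f$ with $y(\lambda(\bo))=y(\bx)$. The fibers of $y$ are the $\Gamma_1$-orbits, so a translate of $\bo$ lies above $\bx$. The $\Q$-points are dense in $y^{-1}(\Trop(f))$, as all the data are rational.
\item For pointedness it suffices to show that the Newton polytope $\Pi(f)$ has dimension $r-1$. Write $f$ as a linear combination, with non-zero coefficients, of distinct monomials $g^{\mathbf s}=g_1^{s_1}\cdots g_r^{s_r}$. Order the Laurent monomials $\mathbf t^{\mathbf n}$ by $\langle\mathbf n,\eta\rangle$, for a generic $\eta\in\R^r$. As $\eta$ lies in one of the cones $\mathcal C$, the $g^{\mathbf s}$ have distinct leading monomials. The largest of these is therefore the leading monomial of $f$. Comparing support functions, we find $\Pi(g^{\mathbf s})\subset\Pi(f)$ for each $\mathbf s$.
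\item Since $g_r$ has no zeros, some $g^{\mathbf s}$ involves a $g_k$ with $1\leq k<r$. So $\Pi(f)$ contains a translate of $\Pi(P_k)$. For $1\leq i<r$, choose $I$ in \eqref{gk} with $i\in I$ and $i+1\notin I$. Replacing $i$ by $i+1$ multiplies the monomial by a positive power of $u_{i+1}^q/u_i$. These $r-1$ quotients are independent, so $\dim\Pi(P_k)=r-1$.\qedhere
\end{enumerate}
\end{proof}

\section{From lower links to connectivity}\label{S3}

All statements and proofs of this section remain valid if ``connected'' is replaced throughout by ``rationally connected''.

\subsection{}\label{facts} A pair of complexes $(Y,Y_0)$ is $j$-connected if, up to homotopy equivalence relative to $Y_0$, $Y$ arises from $Y_0$ by attaching cells of dimension $>j$. It is rationally $j$-connected if $H_i(Y,Y_0;\Q)=0$ for $i\leq j$. We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item The class of $j$-connected pairs is closed under pushouts, composition and ascending unions.
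\item If $Y$ and $(Y,Y_0)$ are $j$-connected, then $Y_0$ is $(j-1)$-connected.
\item A union of two $j$-connected complexes with $(j-1)$-connected intersection is $j$-connected.
\item Let the vertices of $Y$ be well-ordered, and let a (possibly empty) initial segment span a subcomplex of $Y_0$. For each other vertex $p$, let $L$ be the part of its link in $Y$ spanned by earlier vertices. If $p\in Y_0$, define $L_0$ in the same way in $Y_0$. Suppose that $L$ is $(j-1)$-connected whenever $p\notin Y_0$, and that $(L,L_0)$ is $(j-1)$-connected whenever $p\in Y_0$. Then $(Y,Y_0)$ is $j$-connected.
\end{enumerate}
To see (d), start from $Y_0$ and add the cones $p*L$ in order. Each is attached along $L$ or along $L\cup(p*L_0)$, and this complex is $(j-1)$-connected.

\subsection{} Fix a chart $\iota$, and let $\cB$ be $\cA$ or $\BT$. By a subdivision of $\cB$ we mean the pullback under $\rho$ of a locally finite simplicial subdivision of $\cA$. Affine functions on $\bE$ are regarded as functions on $\cB$ via $y$.

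Let $\sigma$ be a simplex of $\cB$ or of a subdivision, of codimension $e=r-1-\dim\sigma$. An affine function $w$ is \textbf{generic at} $\sigma$ if it vanishes on $\sigma$ but at no vertex of the link of $\sigma$. Since $y$ is injective on simplices, such functions are dense among those that vanish on $\sigma$. For a subcomplex $Y$ containing $\sigma$, the \textbf{lower link} $\lk^-_Y(\sigma,w)$ is the full subcomplex of $\lk_Y\sigma$ on the vertices where $w<0$. It is a deformation retract of the parts $\{w<0\}$ and $\{w\leq0\}$ of $\lk_Y\sigma$. It does not change under small perturbations of $w$ that vanish on $\sigma$. Consider the condition:
\begin{itemize}
\item[(L)] For each simplex $\sigma$ of $\cB$, of codimension $e$, and each $w$ generic at $\sigma$, the complex $\lk^-_{\cB}(\sigma,w)$ is $(e-2)$-connected.
\end{itemize}

\begin{Lemma}\label{subdiv}
Condition $\mathrm{(L)}$ passes from $\cB$ to its subdivisions. For $\cB=\cA$ it holds in every chart.
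\end{Lemma}

\begin{proof}
We may assume $e\geq1$. The lower link is homotopy equivalent to the part $\{w<0\}$ of a small conical neighborhood of an interior point of $\sigma$. For $\cB=\cA$ this is contractible.

Now let $\sigma$ belong to a subdivision, and let $\sigma'$ be the smallest simplex of $\cB$ that contains it. If $\dim\sigma'=\dim\sigma$, perturb $w$ to be generic at $\sigma'$ and apply (L). Otherwise perturb $w$ to be non-constant on $\sigma'$. The neighborhood is then modelled on a cone $\R\times Y'$, on which $w$ has the form $(s,p)\mapsto s+w'(p)$. So $\{w<0\}$ is contractible.
\end{proof}

\begin{Theorem}\label{lef}
Assume $\mathrm{(L)}$. Let $X_1,\dots,X_c\subset\bE$ be coconvex, and subdivide $\cB$ so that all the $y^{-1}(X_j)$ are subcomplexes. Put $Y=y^{-1}(X_1\cap\dots\cap X_c)\subset\cB$, and let $\sigma$ be a simplex of $Y$ of codimension $e$ in $\cB$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
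\item For $w$ generic at $\sigma$, the lower link $\lk^-_Y(\sigma,w)$ is $(e-c-2)$-connected.
\item The link $\lk_Y\sigma$ is $(e-c-2)$-connected.
\item If the $X_j$ are pointed, then $Y$ is $(r-2-c)$-connected.
\end{enumerate}
\end{Theorem}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item Put $Y_j=y^{-1}(X_1\cap\dots\cap X_j)$, so that $Y_0=\cB$ and $Y_c=Y$. For $j<c$ and a region $C$ of $X_{j+1}$, consider the subcomplexes
\[
Z=Y_j\cap y^{-1}(\overline C),\qquad Z_0=Y_j\cap y^{-1}(\partial C)=Z\cap Y_{j+1}.
\]
Then $Y_j$ arises from $Y_{j+1}$ by attaching the various $Z$ along the $Z_0$. We prove the following by induction on the codimension $e$ of a simplex $\sigma$, for all $w$ generic at $\sigma$.

$(\mathrm A_j)$ If $\sigma\subset Y_j$, then $\lk^-_{Y_j}(\sigma,w)$ is $(e-j-2)$-connected.

$(\mathrm B_j)$ If $\sigma\subset Z_0$, then the pair $(\lk^-_Z(\sigma,w),\lk^-_{Z_0}(\sigma,w))$ is $(e-j-2)$-connected.

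Both are empty for $e=0$.

\item We begin with $(\mathrm B_j)$. The convex set $y(\sigma)$ lies in $\partial C$. So there is an affine function $w'$ that is positive on $C$ and zero on $\sigma$. For a vertex $p$ of $\lk^-_Z(\sigma,w)$ put
\[
h(p)=-w'(p)/w(p)\geq0 .
\]
The vertices with $h(p)=0$ span a subcomplex of $\lk^-_{Z_0}(\sigma,w)$. If $p$ and $p'$ are adjacent in the link, the values $w(p)$ and $w(p')$ can be varied independently. After perturbing $w$ we may thus assume that $h(p)\neq h(p')$ for all such pairs with $h(p)>0$. Order the vertices by increasing $h$.

Let $h(p)>0$ and $w_p=w'+h(p)w$. This function vanishes on the simplex $\sigma\cup p$, of codimension $e-1$. Let $p'$ be a vertex of $\lk_Z(\sigma\cup p)$. If $w(p')>0$, then $w_p(p')>0$. If $w(p')<0$, then $w_p(p')=(h(p)-h(p'))w(p')\neq0$. Hence the part of the link of $p$ in $\lk_Z^-(\sigma,w)$ spanned by earlier vertices is $\lk^-_Z(\sigma\cup p,w_p)$, and likewise for $Z_0$. Here we may perturb $w_p$ to be generic at $\sigma\cup p$.

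If $\sigma\cup p\subset Z_0$, apply $(\mathrm B_j)$ to $\sigma\cup p$. If not, the interior of $\sigma\cup p$ maps into $C$, so its links in $Z$ and in $Y_j$ agree, and we apply $(\mathrm A_j)$. In both cases we get $(e-j-3)$-connectedness. Now \ref{facts}(d) gives $(\mathrm B_j)$ for $\sigma$.

\item Assertion $(\mathrm A_0)$ holds by Lemma \ref{subdiv}. Let $\sigma\subset Y_{j+1}$. By $(\mathrm B_j)$ and \ref{facts}(a), the pair $(\lk^-_{Y_j}(\sigma,w),\lk^-_{Y_{j+1}}(\sigma,w))$ is $(e-j-2)$-connected. So $(\mathrm A_j)$ implies $(\mathrm A_{j+1})$, by \ref{facts}(b). This completes the induction and proves (a).

\item We prove (b) for all systems $X_1,\dots,X_c$ at once, by induction on $e-c$. It is empty for $e-c\leq0$. Choose $w$ generic at $\sigma$. By (a) for $w$ and $-w$, the parts $\{w\leq0\}$ and $\{w\geq0\}$ of $\lk_Y\sigma$ are $(e-c-2)$-connected. The hyperplane $X_{c+1}=\{w=0\}$ is coconvex. Subdivide further so that its inverse image is a subcomplex, and let $\sigma'\subset\sigma$ be a simplex of the new subdivision with $\dim\sigma'=\dim\sigma$. The intersection of the two parts is homeomorphic to the link of $\sigma'$ in $Y\cap y^{-1}(X_{c+1})$, since both are the space of directions in this complex normal to $\sigma$. By induction it is $(e-c-3)$-connected, and \ref{facts}(c) applies.

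\item Suppose that $C$ contains no line. The affine functions that are proper and bounded below on $\overline C$ then form a set with non-empty interior. Choose one, $w$, that is constant on no edge. Its values on the vertices of $Z$ form a discrete set which is bounded below. Well-order the vertices so that $w$ is non-decreasing. At each vertex $p$, use $(\mathrm A_j)$ or $(\mathrm B_j)$ with $e=r-1$ and the function $w-w(p)$. By \ref{facts}(d), the pair $(Z,Z_0)$ is $(r-2-j)$-connected. If $X_{j+1}$ is pointed, the same then holds for $(Y_j,Y_{j+1})$. As $Y_0$ is contractible, \ref{facts}(b) shows inductively that $Y_j$ is $(r-2-j)$-connected. This is (c).\qedhere
\end{enumerate}
\end{proof}

\section{Lower links in the building}\label{S4}

\begin{Proposition}\label{Lid}
Condition $\mathrm{(L)}$ holds for $\BT$ in the identity chart.
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
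\item By $\Gamma_1$-invariance we may assume $\sigma\subset\cA$, and also $e\geq1$. Let $\bx$ be an interior point of $\sigma$. Write $i\prec j$ if $x_i-x_j$ is a positive integer, or if $x_i=x_j$ and $i<j$. Let $U\subset\GL(r,\F)$ be the group of matrices with diagonal entries $1$ whose other entries $u_{ij}$ vanish unless $i\prec j$. It is a product of unitriangular groups, one for each class of the $x_i$ modulo $\Z$. Sending $\gamma$ to the matrix of the coefficients of $T^{x_i-x_j}$ in $\gamma_{ij}$ defines a surjective homomorphism $\Gamma_1\cap\Gamma_{\bx}\to U$.

Identify $\lk_{\cA}\sigma$ with the $(e-1)$-sphere $\mathbb S$ of directions $\xi$ normal to $\sigma$. The sign of $\xi_i-\xi_j$ is well-defined on $\mathbb S$ for $i\prec j$. By \ref{rho}, the link of $\sigma$ in $\BT$ is the union of the translates of $\mathbb S$ under $\Gamma_1\cap\Gamma_{\bx}$, and distinct points of $\mathbb S$ are inequivalent. By \eqref{stab} the group acts through $U$, and the stabilizer of $\xi$ is
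\[
U_\xi=\{u\in U\mid u_{ij}=0\text{ whenever }i\prec j\text{ and }\xi_i<\xi_j\}.
\]
We must show that $U\mathbb S^-$ is $(e-2)$-connected, where $\mathbb S^-$ is the closed hemisphere $\{w\leq0\}$.

\item List the positions $(i,j)$ with $i\prec j$ so that $\#\{l\mid i\prec l\prec j\}$ is non-decreasing. Order $\F$ with $0$ as least element, and order $U$ lexicographically. Let $1\neq u'\in U$ have its first non-zero entry at $(i,j)$. Then $uu'$ agrees with $u$ at all earlier positions and has the entry $u_{ij}+u'_{ij}$ at $(i,j)$. It follows that $u$ is the least element of $uU_\xi$ if and only if $\xi$ lies in
\[
D_u=\{\xi\in\mathbb S\mid\xi_i<\xi_j\text{ whenever }i\prec j\text{ and }u_{ij}\neq0\}.
\]

\item Add the sets $u\mathbb S^-$ in this order. The first one, $\mathbb S^-$, is contractible. For $u\neq1$ the new points are those of $u(D_u\cap\mathbb S^-)$, and $D_u$ is an open convex polyhedron in an open hemisphere. If $D_u$ misses $\mathbb S^-$, nothing is added. If $D_u\subset\mathbb S^-$, an $(e-1)$-cell is attached. In the remaining case, the $(e-1)$-ball $\overline{D_u}\cap\mathbb S^-$ is attached along its boundary minus the open facet $D_u\cap\{w=0\}$, and the homotopy type does not change. So $U\mathbb S^-$ is $(e-2)$-connected.\qedhere
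\end{enumerate}
\end{proof}

\subsection{} For the torsion chart we need a fact on weighted projective geometries. Its homotopy version, for arbitrary geometric lattices, is the Mikhalkin-Ziegler conjecture, which is stated as a theorem in \cite[Section 2]{AB}. We cannot use that version (see \ref{L}), and so we prove the rational statement directly. We claim no originality for it; a related vanishing statement appears in \cite{gpol}.

\begin{Lemma}\label{hodge}
Let $V$ be an $\F$-vector space of dimension $N+1$. Give each line $P\subset V$ a real weight $w(P)$, and put $w(M)=\sum_{P\subset M}w(P)$ for each subspace $M$. Suppose that $w(V)=0$, and that $w(M)\neq0$ for $0\neq M\neq V$. Then the complex $\Delta^-$ of flags of subspaces $M$ with $w(M)<0$ is rationally $(N-2)$-connected.
\end{Lemma}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item We may assume $N\geq1$. Some line has negative weight, so $\Delta^-\neq\varnothing$. Regard $V$ as a space of linear forms on $\mathbb P^N$ over $\overline{\F}$, and blow up the $\F$-rational linear subspaces in the order of increasing dimension. The result is a smooth projective variety with the following properties (\cite{DP}, \cite[Section 4]{It}). For $0\neq M\neq V$ there is a prime divisor $D_M$ above the zero set of $M$. These divisors have simple normal crossings and generate the Picard group. A set of them has a common point exactly if the $M$ form a flag, and the intersection is then irreducible. For each line $P$, the divisor $\sum_{M\supset P}D_M$ is the pullback of a hyperplane.

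The last property and $w(V)=0$ show that $\sum w(M)D_M$ is numerically trivial. Subtracting it from a small ample divisor, we get an ample $\R$-divisor $H=\sum a_MD_M$ with $a_M>0$ for $M\in\Delta^-$ and $a_M<0$ otherwise. Put $G_M=a_MD_M$. For a simplex $\theta$ of $\Delta^-$, possibly empty, put
\[
G_\theta=\prod_{M\in\theta}G_M,\qquad\vol(\theta)=G_\theta H^{N-\#\theta}>0.
\]

\item Give the augmented real cochain complex of $\Delta^-$ the scalar product with weights $\vol(\theta)$. Let $1\leq j\leq N-1$, and let $\psi$ be a cocycle on the simplices with $j$ vertices which is orthogonal to all coboundaries. We must show that $\psi=0$. In what follows, $\tau$ and $\theta$ run through the simplices of $\Delta^-$ with $j-1$ and $j$ vertices, each with a fixed orientation. Links are taken in $\Delta^-$.

Put $Z_\tau=\sum_{M\in\lk\tau}\psi(M\tau)G_M$. Orthogonality says that $Z_\tau G_\tau H^{N-j}=0$. The Hodge index theorem on $\bigcap_{M\in\tau}D_M$, which has dimension $N-j+1\geq2$, gives $Z_\tau^2G_\tau H^{N-j-1}\leq0$. Let
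\[
R=\sum_\tau\sum_{(M,M')}\psi(M\tau)\psi(M'\tau)\vol(MM'\tau),
\]
where $(M,M')$ runs through the oriented edges of $\lk\tau$. Expanding the squares, we obtain
\begin{align*}
0\geq\sum_\tau Z_\tau^2G_\tau H^{N-j-1}&=\sum_\theta\psi(\theta)^2\sum_{M\in\theta}G_MG_\theta H^{N-j-1}+R,\\
0=\|d\psi\|^2&=\sum_\theta\psi(\theta)^2\sum_{M\in\lk\theta}G_MG_\theta H^{N-j-1}-R.
\end{align*}
With $H_+=\sum_{M\in\Delta^-}G_M$, the sum of the two lines reads
\[
0\geq\sum_\theta\psi(\theta)^2\,H_+G_\theta H^{N-j-1}.
\]
The divisor $H_+-H=\sum_{M\notin\Delta^-}|a_M|D_M$ is effective and meets $G_\theta$ properly. So $H_+G_\theta H^{N-j-1}\geq\vol(\theta)>0$, and $\psi=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{Proposition}\label{Ltor}
The rational version of $\mathrm{(L)}$ holds for $\BT$ in the torsion chart.
\end{Proposition}

\begin{proof}
Let $\sigma$ be given by lattices $L_0\supsetneq L_1\supsetneq\dots\supsetneq L_s=\pi L_0$ in $K_\infty^r$, so that $e=r-s$. A lattice $L$ stands for the norm $\nu_L$ with unit ball $L$. The link of $\sigma$ is the join of the flag complexes of the spaces $V_i=L_{i-1}/L_i$.

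Let $w$ be generic at $\sigma$. By \eqref{zb}, on the star of $\sigma$ it is a constant plus a finite sum $\sum\kappa_{\ba}\log\nu(\ba)$ with $\sum\kappa_{\ba}=0$. We may scale each $\ba$ into $L_0\smallsetminus\pi L_0$. For $\pi L_0\subset L\subset L_0$, the number $\log\nu_L(\ba)$ is then $0$ if $\ba\in L$ and $1$ otherwise. As $w$ vanishes at $L_i$, we get
\[
w(L)=-\sum_{\ba\in L\smallsetminus L_i}\kappa_{\ba}\qquad(L_i\subset L\subset L_{i-1}).
\]
Group the $\ba$ according to the line they span in $V_i$. This shows that $w(M)=\sum_{P\subset M}w(P)$ for the subspaces $M$ of $V_i$, and $w(V_i)=0$ since $w$ vanishes at $L_{i-1}$.

The lower link is thus a join of $s$ complexes as in Lemma \ref{hodge}. The $i$-th has reduced rational homology only in degree $\dim V_i-2$. So the join has it only in degree $\sum_i(\dim V_i-1)-1=e-1$.
\end{proof}

\section{Connectivity and the Cohen-Macaulay property}\label{S5}

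In this section we prove items (i)--(iii) of Theorem \ref{main}.

\subsection{} By Proposition \ref{general}, each $\cW(f_j)$ is polyhedral of dimension at most $r-2$. In particular, a single form is a proper family. Subdivide $\cW$ so that all the $\cW(f_j)$ are subcomplexes, and transport the subdivision to $\BT$ by $\Gamma$. For distinguished forms no subdivision is needed, by \ref{crit}. Theorem \ref{lef} now applies to
\begin{itemize}
\item $Y=\BT(\ff)$ in the rational sense, by Propositions \ref{general} and \ref{Ltor};
\item $Y=\BT(\ff)$ in the usual sense if the $f_j$ are distinguished, by Propositions \ref{dist} and \ref{Lid};
\item $Y=\cA(\ff)$ in the usual sense, by Proposition \ref{general} and Lemma \ref{subdiv}.
\end{itemize}
In the respective sense, $Y$ is $(m-1)$-connected, and the link of each simplex $\sigma$ is $(m-\dim\sigma-2)$-connected. The folding map $\cA\to\cW$ retracts $\cA(\ff)$ onto $\cW(\ff)$. For $\sigma\subset\cW(\ff)$ it also retracts the link in $\cA(\ff)$ onto the link in $\cW(\ff)$. So $\cW(\ff)$ has the same two properties. This proves (i) and (ii).

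\subsection{} Let $\ff$ be proper. The three complexes are non-empty, and a simplex of dimension less than $m$ has a non-empty link. So they have dimension exactly $m$, and the Cohen-Macaulay assertions follow. If $\sigma$ is an $(m-1)$-simplex of $Y=\BT(\ff)$ or $\cA(\ff)$, then $e=c+1$. By Theorem \ref{lef}(a), the lower links for $w$ and for $-w$ are both non-empty. They are disjoint, so $Y$ is boundaryless.

\subsection{} It remains to treat $\tilde H_m(\BT(\ff),\Q)$. Choose a field extension of $K$ of degree $r$ in which $\infty$ splits completely. The integral closure of $A$ in it is a free $A$-module of rank $r$, and its unit group has rank $r-1$. Hence $\Gamma$ contains a subgroup $G\cong\Z^{r-1}$. Stabilizers in $\Gamma$ are finite, so $G$ acts freely on the simplices of $\BT(\ff)$.

If $\tilde H_m(\BT(\ff),\Q)$ were zero, the rational chain complex of $\BT(\ff)$ would be a free resolution of $\Q$ over $\Q[G]$ of length $m<r-1$. This contradicts $H_{r-1}(G,\Q)\neq0$. So there is a non-zero reduced $m$-cycle. Infinitely many of its $G$-translates have pairwise disjoint supports. They are linearly independent in homology, as there are no $(m+1)$-simplices. This completes the proof of (iii).

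\section{Consecutive families}\label{S6}

\subsection{}\label{cons} Now let $\ff$ be consecutive. By \ref{crit},
\[
\cA(\ff)=\{\bx\in\cA\mid v_k(\bx)=v_{k+1}(\bx)=\dots=v_{k+c}(\bx)\}.
\]
At such a point, $c+1$ of the coordinates are congruent modulo $\Z$. So $\ff$ is proper. The next three propositions give the rest of (iv) and (v).

\begin{Proposition}
$\lambda(\Omega(\ff))$ is the set of $\Q$-points of $\BT(\ff)$.
\end{Proposition}

\begin{proof}
We use the following facts about closed subschemes $Z,Z'$ of $(C_\infty^*)^r$. The tropicalization $\Trop(Z)$ has dimension $\dim Z$, and its rational points are the $\log\mathbf t$ with $\mathbf t\in Z(C_\infty)$ \cite[2.2]{OP}. If $Z$ and $Z'$ are pure-dimensional and $\Trop(Z)\cap\Trop(Z')$ has pure codimension $\codim Z+\codim Z'$, then this intersection equals $\Trop(Z\cap Z')$ \cite[Theorem 1.1]{OP}.

Let $Z_j$ be defined by $f_1=\dots=f_j=0$. The family $(f_1,\dots,f_j)$ is consecutive. So $\Trop(f_1)\cap\dots\cap\Trop(f_j)$ has pure codimension $j$, by \ref{cons} and Theorem \ref{main}(iii). By induction on $j$, this set equals $\Trop(Z_j)$, and $Z_j$, which is cut out by $j$ equations, has pure codimension $j$. Now repeat step (i) in the proof of Proposition \ref{general} with $Z_c$ in place of the zero set of $f$.
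\end{proof}

\begin{Proposition}
The differentials $df_1,\dots,df_c$ are linearly independent at each point of $\Omega(\ff)$.
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item By homogeneity we may work on $\Omega^*$. There $g_1,\dots,g_r$ are local coordinates. Indeed, a tangent vector $D$ that kills the $g_i$ kills all the $\alpha_l$, and differentiating $e_{\bo}(\omega_i)=0$ then gives $D\omega_i=0$. Put $\partial_i=\partial/\partial g_i$, acting on the coefficients of series in $X$. Let $\bo$ be a common zero of the $f_j$. We exhibit a non-vanishing minor of size $c$ of the matrix $(\partial_if_j(\bo))$.

\item Let $\ff=(\alpha_k,\dots,\alpha_{k+c-1})$. From $e_{\bo}(TX)=\phi_T(e_{\bo}(X))$ we get, with $\alpha_l=0$ for $l<0$,
\[
(T^{q^l}-T)\alpha_l=\sum_{i=1}^rg_i\alpha_{l-i}^{q^i},\qquad(T^{q^l}-T)\partial_i\alpha_l=\alpha_{l-i}^{q^i}.
\]
Since $e_{\bo}$ is not a polynomial, no $r$ consecutive $\alpha_l$ with $l\geq0$ vanish at $\bo$. Let $s\geq1$ be minimal with $\alpha_{k-s}(\bo)\neq0$. Then $s+c\leq r$, and the matrix $(\partial_{s+i}\alpha_{k+j}(\bo))_{0\leq i,j<c}$ is triangular with non-zero diagonal.

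\item Let $\ff=({}_a\ell_k,\dots,{}_a\ell_{k+c-1})$. From $\phi_{T^n}=\phi_T\circ\phi_{T^{n-1}}$ we get $\partial_i\phi_{T^n}=(\phi_{T^{n-1}})^{q^i}+T\,\partial_i\phi_{T^{n-1}}$. Hence
\begin{equation}\label{dphi}
\partial_i\phi_a(X)=\sum_{s=0}^{d-1}b_s\,\phi_{T^s}(X)^{q^i},\qquad b_s\in A,\quad\deg b_s=d-1-s.
\end{equation}
Evaluate at $\bo$, and let $\|\cdot\|$ be the supremum norm on any closed disc about $0$. The polynomial $\phi_{T^s}$ maps the disc onto the disc of radius $\|\phi_{T^s}\|$, and $\phi_T$ has linear term $TX$. So $\|\phi_{T^{s+1}}\|\geq q\|\phi_{T^s}\|$. The norm of the $s$-th term of \eqref{dphi} is thus at most $q^{(d-1-s)(1-q^i)}$ times that of the last term. So the last term strictly dominates the others, on every such disc.

\item We may assume $\nu_{\bo}=\nu_{\bx}$, where $\bx$ represents a point of $\cA(\ff)$. Put $v=v_k(\bx)=v_{k+c}(\bx)$, and
\[
r'=\#\{i\mid x_i\leq v\},\qquad k'=\#\{(i,s)\mid1\leq s<d,\ x_i+s\leq v\}.
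\]
Exactly $k'+r'$ of the numbers $v_l(\bx)$ are $\leq v$, and at most $r'$ are equal to $v$. Therefore
\begin{equation}\label{range}
k'<k\qquad\text{and}\qquad k+c\leq k'+r.
\end{equation}
The zeros of $\phi_{T^{d-1}}$ are the $e_{\bo}(z)$, with $z$ in the $\F$-span of the $T^{s-d}\omega_i$ for $1\leq s<d$. For such $z\neq0$ the product formula gives $\log e_{\bo}(z)=\varphi_{\bx}(\log z)$, with $\varphi_{\bx}$ as in \eqref{phi}. Choose $\zeta\in C_\infty$ with $\log\zeta=\varphi_{\bx}(v-d)$. Then $\phi_{T^{d-1}}(\zeta X)$ has exactly $q^{k'}$ zeros in the closed unit disc.

Scale the polynomial $(\partial_i\phi_a)(\zeta X)$ so that its largest coefficient has absolute value $1$. By (iii), its reduction has degree exactly $q^{k'+i}$. By \eqref{range} we may take $i=k-k',\dots,k+c-1-k'$. The coefficients of $X^{q^k},\dots,X^{q^{k+c-1}}$ in these $c$ reductions form a triangular matrix with non-zero diagonal. So the corresponding minor of $(\partial_if_j(\bo))$ is non-zero.\qedhere
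\end{enumerate}
\end{proof}

\begin{Proposition}
The reduced Betti number of $\cW(\ff)$ in degree $m$ is given by the formula of Theorem \ref{main}$\mathrm{(v)}$. The same formula holds for $\cA(\ff)$ if $N(j,s)$ is taken to be the coefficient of $z^s$ in
\[
\binom rj(z+\dots+z^{d-1})^j(1+z+\dots+z^{d-1})^{r-j}.
\]
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide,label=(\roman*)]
\item Put $p_i=v_k(\bx)-x_i$. This identifies $\cA(\ff)$, $W$-equivariantly, with the set of $\mathbf p\in\R^r$ such that
\[
\#\{(i,s)\mid s<p_i\}\leq k-1\qquad\text{and}\qquad\#\{(i,s)\mid s\leq p_i\}\geq k+c,
\]
where $0\leq s<d$. Both conditions are preserved if a coordinate outside $[0,d-1]$ is moved to the nearest point of this interval. So $\cA(\ff)$ deformation retracts equivariantly onto its intersection with $Q=[0,d-1]^r$. That intersection is $Q_-\cap Q_+$, where
\[
Q_-=\Bigl\{\mathbf p\in Q\Bigm|\sum\lceil p_i\rceil\leq k-1\Bigr\},\qquad Q_+=\Bigl\{\mathbf p\in Q\Bigm|\sum\lfloor p_i\rfloor\geq k-m-1\Bigr\}.
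\]
These are subcomplexes of the decomposition of $Q$ into unit cubes. They are star-shaped about the $W$-fixed points $(0,\dots,0)$ and $(d-1,\dots,d-1)$, respectively.

\item As $Q$, $Q_-$ and $Q_+$ are contractible, the reduced Euler characteristic of $Q_-\cap Q_+$ is $\sum(-1)^j$, summed over the open cubes outside $Q_-\cup Q_+$, where $j$ is the dimension. Let $s$ be the coordinate sum of the top vertex of a $j$-cube. The cube lies outside $Q_-\cup Q_+$ if and only if $k\leq s\leq k+j-m-2$. The $j$-cubes with given $s$ are counted by the stated coefficient. Since the reduced homology of $\cA(\ff)$ lies in degree $m$, the formula for $\cA(\ff)$ follows.

\item For $\cW(\ff)=W\backslash\cA(\ff)$, apply the same argument to the $W$-coinvariants of the rational chain complexes. These have a basis indexed by the orbits of those cubes whose stabilizer preserves the orientation, which means that the $j$ unit intervals among the factors are distinct. Such an orbit is given by a $j$-subset of $\{1,\dots,d-1\}$ and a multiset of $r-j$ elements of $\{0,\dots,d-1\}$. Counting by the total sum $s$ gives the generating function in Theorem \ref{main}(v). For $c=1$ only the term $j=r$, $s=k$ occurs.\qedhere
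\end{enumerate}
\end{proof}

\section{Examples and concluding remarks}\label{S7}

\begin{Example}
By Theorem \ref{main}(v), the complex $\cW({}_a\ell_k)$ fails to be contractible exactly when
\[
r(r+1)/2\leq k\leq rd-r(r+1)/2.
\]
For $r=3$ the first case is $d=4$, $k=6=1+2+3$. This accounts for the cycle observed in \cite[Example 9.3]{VI}.
\end{Example}

\subsection{}\label{L} We prepare the proof of (vi). Let $V=\F_2^4$, with a complete flag $F_1\subset F_2\subset F_3$. The stabilizer of the flag has four orbits on the $15$ lines of $V$, of lengths $1,2,4,8$. Give the lines in these orbits the weights $12,12,1,-5$. The total weight is $0$, and non-zero subspaces of $F_3$ have positive weight.

The other proper subspaces correspond to the points, lines and planes of the affine space $V\smallsetminus F_3=\F_2^2\times\{0,1\}$, in which $F_2$ is the space of horizontal directions. Points have weight $-5$. Horizontal lines and planes have weights $2$ and $16$, and the remaining lines and planes have weights $-9$ and $-6$. So the complex $\Delta^-$ of Lemma \ref{hodge} is the barycentric subdivision of the following cell complex. Its $1$-skeleton is the complete bipartite graph on the two copies of $\F_2^2$. A square is attached to each $4$-cycle with vertex sets $\{p,p+v\}$ and $\{p',p'+v\}$, where $v\neq0$.

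Assign the value $\det(p,p')\in\Z/2$ to the edge from $(p,0)$ to $(p',1)$. On the $4$-cycle with vertex sets $\{p,p+v\}$ and $\{p',p'+v'\}$, this cochain has sum $\det(v,v')$. So it is a cocycle and not a coboundary. Therefore
\begin{equation}\label{join}
H_1(\Delta^-,\Z/2)\neq0\qquad\text{and}\qquad H_3(\Delta^-*\Delta^-,\Z/2)\neq0.
\end{equation}

\begin{Example}[proof of Theorem \ref{main}(vi)]
Let $q=2$ and $r=8$. We use the torsion chart, and homology with coefficients in $\Z/2$.
\begin{enumerate}[wide,label=(\roman*)]
\item The point $\bx=\frac12(7,6,\dots,1,0)$ lies in the interior of $\cW$ and is the midpoint of an edge $\sigma$. The link of $\sigma$ is the join of the flag complexes of two spaces $V_1,V_2\cong\F_2^4$. The group $U$ from the proof of Proposition \ref{Lid} acts on each of them as the stabilizer of a complete flag.

The affine functions $w$ on $\bE$ that vanish on $\sigma$ form a space of dimension $6$. By the computation in the proof of Proposition \ref{Ltor}, such a $w$ is determined by its weights on the lines of $V_1$ and $V_2$. These weights are $U$-invariant and have sum $0$ on each $V_i$, so they also lie in a space of dimension $3+3$. Hence there is a $w$, with rational coefficients, that induces the weights of \ref{L} on both $V_1$ and $V_2$. Its lower link is $\Delta^-*\Delta^-$.

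\item Let $B\subset\bE$ be a small open rational polytope that contains $y(\bx)$, and put $C=B\cap\{w>0\}$. By \eqref{logg}, the $\log g_k$ are rational affine coordinates on the cone $\mathcal C$ that belongs to $\cW$. So the hyperplane of each facet of $C$ is given near $\overline B$ by an equation $|g^{\mathbf s}|=|\beta g^{\mathbf s'}|$, with $\beta\in C_\infty^*$ and two distinct monomials of the same weight. Near $\overline B$ each $g_k$ has a single dominant monomial, so this hyperplane agrees there with $\Trop(g^{\mathbf s}-\beta g^{\mathbf s'})$. Let $f$ be the product of these binomials. It is a modular form, and $C$ is a region of $\Trop(f)$.

\item The component $Y$ of $y^{-1}(\overline B)$ that contains $\bx$ is a cone with apex $\bx$ over $\Sigma\cong\partial\sigma*\lk\sigma$. By the Solomon-Tits theorem, $\Sigma$ is $5$-connected. Let $Y^-$ and $\Sigma^-$ be the parts where $w\leq0$. Then $Y^-$ is the cone over $\Sigma^-$, and $\Sigma^-$ is homotopy equivalent to the suspension of $\Delta^-*\Delta^-$.

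The set $Y\cap y^{-1}(C)=Y\smallsetminus(\Sigma\cup Y^-)$ is open and closed in $\BT\smallsetminus\BT(f)$. By excision, $H_5(\BT(f))\cong H_6(\BT,\BT(f))$ has the direct summand
\[
H_6(Y,\Sigma\cup Y^-)\cong H_5(\Sigma,\Sigma^-)\cong H_4(\Sigma^-)\cong H_3(\Delta^-*\Delta^-).
\]
This is non-zero by \eqref{join}. As $5=r-3$, the proof of Theorem \ref{main} is complete.
\end{enumerate}
\end{Example}

\begin{Remarks}
\begin{enumerate}[wide,label=(\roman*)]
\item Item (iv) does not extend to all families of distinguished forms. Let $r=3$. If $\alpha_1(\bo)=0$, then $g_1(\bo)=0$ and $(T^{q^3}-T)\alpha_3(\bo)=g_3(\bo)\neq0$. So $\alpha_1$ and $\alpha_3$ have no common zero, while $\cW(\alpha_1)\cap\cW(\alpha_3)$ contains the half-line $\{(s,0,0)\mid s\geq1\}$.
\item Item (i) does not extend to congruence subgroups. The $\mu_i^{-1}$ are Eisenstein series of weight one for $\Gamma(T)$, and $|\mu_1/\mu_2|$ factors through a continuous function on $\BT$, by \ref{eta}. For $1<|\beta|<|\beta'|$, the zero set of $(\mu_1^{-1}-\beta\mu_2^{-1})(\mu_1^{-1}-\beta'\mu_2^{-1})$ therefore has a disconnected image in $\BT$, in every rank.
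\item We have not determined all the pairs $(q,r)$ for which an example as in (vi) exists. By (i) there is none for $r\leq3$. We also leave open whether the analytic space $\Omega({}_a\ell_k)$ itself is connected for $r\geq3$.
\end{enumerate}
\end{Remarks}

\begin{thebibliography}{Schu}

\bibitem[AB]{AB} K. Adiprasito and A. Bj\"orner, \emph{Filtered geometric lattices and Lefschetz section theorems over the tropical semiring}, arXiv:1401.7301.

\bibitem[BB]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997).

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995).

\bibitem[FKS]{FKS} T. Fukaya, K. Kato and R. Sharifi, \emph{Toroidal compactifications of the moduli spaces of Drinfeld modules}, arXiv:2008.13376.

\bibitem[Ga]{Ga} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973).

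\bibitem[II]{II} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank II}, arXiv:1708.04197.

\bibitem[V]{V} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank V: The behavior of distinguished forms on the fundamental domain}, arXiv:2009.01622.

\bibitem[VI]{VI} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank VI: The simplicial complex associated with a coefficient form}, arXiv:2208.09908.

\bibitem[It]{It} T. Ito, \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math. \textbf{159} (2005).

\bibitem[MS]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[OP]{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013); arXiv:1007.1314.

\bibitem[Pi]{Pi} R. Pink, \emph{Compactification of Drinfeld modular varieties and Drinfeld modular forms of arbitrary rank}, Manuscripta Math. \textbf{140} (2013); arXiv:1008.0013.

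\bibitem[Po]{gpol} \emph{Positivity of the $g$-polynomial}, preprint, arXiv:2612.50611.

\bibitem[Sche]{Sche} E. Schesler, \emph{The $\Sigma$-invariants of $S$-arithmetic subgroups of Borel groups}, arXiv:2203.10132.

\bibitem[Schu]{Schu} B. Schulz, \emph{Spherical subcomplexes of spherical buildings}, Geom. Topol. \textbf{17} (2013); arXiv:1007.2407.

\end{thebibliography}

\end{document}
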